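\documentclass[11pt]{article}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\homp}[1]{\mathsf{Hom}_{#1}}
\newcommand{\tw}{\mathit{tw}}
\newcommand{\pw}{\mathit{pw}}
\newcommand{\td}{\mathit{td}}

\title{Graph Homomorphism Polynomials:\\ A Short Proof of Their Monotone Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Komarath, Pandey and Rahul proved that the treewidth, pathwidth and treedepth of a graph $H$ give the exact exponents in the monotone circuit, ABP and formula complexity of its homomorphism polynomial. We give a shorter, self-contained proof that treats the three models at once and needs no reduction to a colored polynomial.

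The lower bounds come from one inequality. Exchanging a piece between two parse trees cannot produce a monomial with more than $|V(H)|$ vertices, and this forces two copies of $H$ that use the same gate to overlap. The resulting bound is explicit, so it also applies to patterns that grow with the host graph.
\end{abstract}

\section{Introduction}

Three subjects meet in the theorem that we reprove: homomorphism polynomials, width parameters of graphs, and monotone computation.

The first, \textit{homomorphism polynomials}, comes from pattern counting. The polynomial $\homp{H,n}$ has one term for each homomorphism from a pattern graph $H$ to $K_n$, and its value at the adjacency matrix of a host graph counts the homomorphisms into that graph. Such counts and polynomials underlie many algorithms for finding small subgraphs \cite{CDM17,BKS18}. Variants of the polynomials are complete for the main algebraic complexity classes \cite{MS18}.

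The second, \textit{width parameters}, supplies the upper bounds. Dynamic programming over a decomposition of $H$ computes $\homp{H,n}$ with about $n^w$ operations, where $w$ is the size of the largest bag \cite{DST02}. Depending on the shape of the decomposition, the result is a circuit, an algebraic branching program (ABP), or a formula.

The third, \textit{monotone computation}, enters because this dynamic program never subtracts. Komarath, Pandey and Rahul \cite{KPR} showed that it is optimal among computations without subtraction. Their proof moves to a colored version of the polynomial and then considers the models in turn. We show that both steps can be avoided.

\subsection{Our contributions}

We give one proof for the three main theorems of \cite{KPR}. In each of them, $H$ is a fixed simple graph with at least one edge.

\begin{theorem}\label{thm:ckt}
The smallest monotone circuit for $\homp{H,n}$ has size $\Theta(n^{\tw(H)+1})$.
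\end{theorem}

\begin{theorem}\label{thm:abp}
The smallest monotone ABP for $\homp{H,n}$ has size $\Theta(n^{\pw(H)+1})$.
\end{theorem}

\begin{theorem}\label{thm:formula}
The smallest monotone formula for $\homp{H,n}$ has size $\Theta(n^{\td(H)})$.
\end{theorem}

Let $k$ be the number of non-isolated vertices of $H$, and let $w$ be the exponent in the relevant theorem. The lower bound that we prove is $\binom{n}{w}/\binom{k}{w}^2$ gates, for every $n\geq k$. This form has some immediate uses.

\begin{itemize}
\item It applies to growing patterns. For example, it gives $\binom{2k}{k}$ gates for $K_k$ and $n=2k$, which recovers the exponential bound of Schnorr \cite{Sch76}.
\item It yields the known superpolynomial separations between the three models \cite{Sni80,HY16}, with uncolored homomorphism polynomials as the witnesses.
\item It holds for other polynomials as well, such as the one that lists the subgraphs of $K_n$ isomorphic to $H$.
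\end{itemize}

\subsection{Proof ideas}

Take a parse tree that produces a copy of $H$, and cut it into pieces at a gate. Call a vertex of the copy \emph{private} to a piece if it occurs nowhere else. The vertices that are private to no piece form the \emph{bag} at that gate. These bags are a decomposition of $H$, so one of them has at least $w$ vertices.

Now take a second copy of $H$ produced through the gate of that bag. Any one of its pieces can be substituted for the matching piece of the first copy. The substitution loses only private vertices, and no monomial of $\homp{H,n}$ has more than $k$ vertices. So the new piece brings in at most as many new vertices as the old piece had private ones. Summing over the pieces, the second copy has at most $k-w$ new vertices. The gate therefore serves only $O(n^{k-w})$ of the $\Theta(n^k)$ copies.

For formulas we cut along the whole path from the gate to the output. Nothing else depends on the model.

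\paragraph{Comparison with previous techniques:}
The plan of reading a decomposition off a parse tree and charging the monomial to a gate with a large bag is due to \cite{KPR}. There it is carried out for the colored isomorphism polynomial, in which a monomial contains just one vertex of each color. That proof has three parts. The first is a reduction between the colored and uncolored polynomials by repeated partial differentiation, with an additional argument to control the size of formulas. The second is a bottom-up construction of a decomposition for each model. The third consists of case analyses, one for circuits and ABPs and one for formulas, showing that a gate fixes the vertices of certain colors.

The later refinements to bounded depth \cite{BCCD25,KN26a} and bounded width \cite{KN26b} also prove their lower bounds for the colored polynomial. So the uncolored statement still rests on the reduction. Fan, Koutris and Zhao \cite{FKZ24,FKZ25} prove related bounds for conjunctive queries, and they relate queries with self-joins, the analogue of the uncolored case, to queries without them.

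Our new ingredient is Lemma~\ref{lem:overlap}, which to our knowledge has not appeared before. It does not identify \emph{which} vertices a gate fixes. It only bounds \emph{how many} can change, and for this colors are unnecessary. It replaces the reduction and the case analyses, and one definition of bags replaces the three constructions.

The remaining ingredients are known, and we include their proofs. Exchanging parts of parse trees goes back to Jerrum and Snir \cite{JS82}. Our bags for circuits are those of the usual passage from branch decompositions to tree decompositions \cite{RS91}. Our bags for formulas amount to the least common ancestor construction of \cite{KPR,KN26a}. The upper bound is the dynamic program of \cite{DST02}.

\paragraph{Organization of the paper:}
Section~\ref{sec:prelim} contains the definitions and two standard facts. Section~\ref{sec:main} proves the theorems.

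Deleting an isolated vertex of $H$ divides $\homp{H,n}$ by $n$ and changes none of the three parameters. We therefore assume that $H$ has $k$ vertices, none of them isolated. It need not be connected.

\section{Preliminaries}\label{sec:prelim}

We begin with the models and the polynomial.

\begin{definition}
A \emph{monotone circuit} is a directed acyclic graph with a single sink, the output. Its nodes are called gates. Each source is labeled by a variable or a non-negative constant, and each other gate is a sum or a product of any fan-in. The circuit is a \emph{formula} if every gate, sources included, has out-degree at most one.

A \emph{monotone ABP} is a directed acyclic graph with one source and one sink, whose edges are labeled by variables or non-negative constants. It computes the sum, over the paths from source to sink, of the product of the labels. By the \emph{gates} of an ABP we mean its edges.

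In all three models, \emph{size} is the number of edges. It is at least the number of gates minus one.
\end{definition}

\begin{definition}
Take a variable $x_{uv}=x_{vu}$ for each edge of $K_n$, and put $x_{uu}=0$. The \emph{homomorphism polynomial} of $H$ is
\[
\homp{H,n}=\sum_{\phi:V(H)\to[n]}\ \prod_{ij\in E(H)}x_{\phi(i)\phi(j)}.
\]
\end{definition}

The nonzero terms are those of the homomorphisms from $H$ to $K_n$. We view a monomial as a multigraph on the endpoints of its variables. Every monomial of $\homp{H,n}$ then has at most $k$ vertices, and every copy of $H$ in $K_n$ is one of its monomials.

\begin{definition}
A \emph{parse tree} of a circuit is grown from a copy of the output. A copy of a product gate gets one child for each incoming edge, and a copy of a sum gate gets a child for exactly one incoming edge. Each child is a fresh copy of the gate at the other end of the edge. A parse tree of an ABP is a path from source to sink, regarded as a tree whose nodes are the successive edges of the path.
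\end{definition}

By distributivity, the computed polynomial is the sum, over all parse trees, of the product of their variables and constants. We discard the parse trees that contain the constant $0$. As nothing cancels, \emph{the monomials of the remaining parse trees are exactly the monomials of the polynomial}.

We say that a node labeled $x_{uv}$ \emph{touches} $u$ and $v$. For a set $A$ of nodes, $V(A)$ is the set of vertices that they touch.

\begin{definition}
Let $t$ be a node of a parse tree $T$. Its \emph{core} $R_t$ is $\{t\}$ in the circuit and ABP models, and the path from $t$ to the root, both ends included, in the formula model. The \emph{pieces} at $t$ are the connected components of $T-R_t$.
\end{definition}

\begin{fact}\label{fact:swap}
Let $t\in T$ and $t'\in T'$ be copies of the same gate in two parse trees. Then their cores carry the same labels. Moreover, the pieces at $t$ can be paired with the pieces at $t'$ so that replacing any one piece of $T$ by its partner gives a parse tree.
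\end{fact}
\begin{proof}
In an ABP, pair the parts before the common edge, and pair the parts after it. In a circuit, pair the parts above $t$ and $t'$, and pair the subtrees below them. A sum gate has one such subtree, and a product gate has one for each incoming edge. In a formula, a gate has only one path to the output, so the two cores are copies of the same path. Pair the subtrees hanging from it in the same way. In each case, the choices that define a parse tree are made independently in the different pieces.
\end{proof}

Next we express all three graph parameters by tree decompositions.

\begin{definition}
A \emph{tree decomposition} of a graph $G$ is a tree with a \emph{bag} $B_t\subseteq V(G)$ at each node $t$, such that each edge of $G$ lies in some bag and the bags containing any given vertex form a nonempty subtree. The least possible size of the largest bag is $\tw(G)+1$. If the tree is required to be a path, it is $\pw(G)+1$.

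The \emph{treedepth} $\td(G)$, which is the least depth of an elimination forest, is defined recursively. It is $0$ if $G$ has no vertices, the maximum over the components if $G$ is disconnected, and $1+\min_v\td(G-v)$ if $G$ is connected.
\end{definition}

Call a rooted tree decomposition \emph{nested} if every bag contains the bag of its parent. The following is folklore; see \cite{NO12} for background.

\begin{fact}\label{fact:nested}
The least possible size of the largest bag in a nested decomposition of $G$ is $\td(G)$.
\end{fact}
\begin{proof}
We check that this quantity $\nu(G)$, which is $0$ when $G$ has no vertices, obeys the recursion. A nested decomposition restricts to each component, and nested decompositions of the components can be joined below an empty root bag. This settles the disconnected case. Let $G$ be connected. Adding $v$ to every bag shows that $\nu(G)\leq 1+\nu(G-v)$ for all $v$. Conversely, the nonempty bags of a nested decomposition of $G$ form a subtree, and a vertex $v$ in the top one lies in all of them. Deleting it gives $\nu(G-v)\leq\nu(G)-1$.
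\end{proof}

\section{Algebraic complexity of homomorphism polynomials}\label{sec:main}

As a warm-up, let $H=C_4$. Suppose that $x_{12}x_{23}x_{34}x_{41}$ is produced through a product gate $g$ that receives $x_{12}x_{23}$ from the left and $x_{34}$ from the right, with $x_{41}$ multiplied in later. Any other $4$-cycle produced through $g$ also has a left, a right and a later part. Substituting its left part for $x_{12}x_{23}$ can lose only the vertex $2$, and the result has at most four vertices. So that part has at most one vertex outside $\{1,2,3,4\}$. The other two substitutions lose no vertex, so the other two parts have no new vertex. Hence $g$ serves only $O(n)$ of the $\Theta(n^4)$ cycles.

For the general proof, fix a model and a row of the following table.
\begin{center}
\begin{tabular}{lll}
model & admissible decompositions & $w$\\ \hline
circuit & all & $\tw(H)+1$\\
ABP & paths & $\pw(H)+1$\\
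formula & nested & $\td(H)$
\end{tabular}
\end{center}
In every row, $w$ is the least possible size of the largest bag in an admissible decomposition of $H$. We start with the upper bound.

\begin{lemma}\label{lem:upper}
The polynomial $\homp{H,n}$ has a monotone computation of size $O(n^w)$ in the chosen model.
\end{lemma}
\begin{proof}
Take a rooted admissible decomposition with bags of size at most $w$. In the ABP case, let the root be an end of the path. Assign each edge of $H$ to one node whose bag contains it. Let $D_t$ be the intersection of $B_t$ with the bag of the parent of $t$, and let $D_t=\emptyset$ at the root. For $\beta:B_t\to[n]$, let $m_{t,\beta}$ be the product of $x_{\beta(i)\beta(j)}$ over the edges $ij$ assigned to $t$. For $\alpha:D_t\to[n]$, define
\[
P_{t,\alpha}=\sum_{\substack{\beta:B_t\to[n]\\ \beta|_{D_t}=\alpha}} m_{t,\beta}\prod_{c\text{ child of }t}P_{c,\,\beta|_{D_c}}.
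\]
A vertex that occurs both inside and outside the subtree at $c$ lies in $D_c$. So, by induction, $P_{t,\alpha}$ is the sum, over all extensions $\phi$ of $\alpha$ to the vertices in the subtree at $t$, of the product of $x_{\phi(i)\phi(j)}$ over the edges assigned in that subtree. At the root this is $\homp{H,n}$. There is one summand for each pair $(t,\beta)$, and it has $O(1)$ factors. This gives a circuit of size $O(n^w)$.

If the decomposition is a path, make an ABP with the nodes $(t,\alpha)$ and a sink. For each $(t,\beta)$, add a fresh path of length $O(1)$ whose labels multiply to $m_{t,\beta}$. It runs from $(t,\beta|_{D_t})$ to $(c,\beta|_{D_c})$ if $t$ has a child $c$, and to the sink otherwise.

If the decomposition is nested, then $D_c=B_t$ for every child $c$ of $t$. So each $P_{c,\beta}$ is used in exactly one summand. With a fresh source for each occurrence of a variable or constant, the circuit is a formula.
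\end{proof}

For the lower bound, fix a monotone computation of $\homp{H,n}$ in the chosen model. Let $T$ be a parse tree whose monomial is a copy of $H$, with vertex set $U$. For $u\in U$, let $S_u$ be the smallest subtree of $T$ that contains all nodes touching $u$. Give each node $t$ the bag
\[
B_t=\{u\in U : S_u\cap R_t\neq\emptyset\}.
\]

\begin{lemma}\label{lem:bag}
Some node $t$ of $T$ has $|B_t|\geq w$.
\end{lemma}
\begin{proof}
It suffices to show that the bags form an admissible decomposition of the copy of $H$. An edge $uv$ lies in the bag of the node labeled $x_{uv}$. For circuits and ABPs, the nodes whose bags contain $u$ form the subtree $S_u$, and for ABPs the tree $T$ is a path. For formulas, they are the nodes of $S_u$ and all their descendants, which again form a subtree. These bags are nested because the core of a node contains the core of its parent.
\end{proof}

\begin{lemma}\label{lem:overlap}
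Let $t$ be a node of $T$. Let $T'$ be a parse tree that contains a copy of the same gate and touches a set $U'$ of $k$ vertices. Then $|U\cap U'|\geq|B_t|$.
\end{lemma}
\begin{proof}
For a piece $A$ at $t$, let $A'$ be its partner in $T'$ from Fact~\ref{fact:swap}, and let $I_A=\{u\in U: S_u\subseteq A\}$ be the set of its private vertices. The sets $I_A$ are disjoint from each other and from $B_t$.

Replace $A$ by $A'$ in $T$. Since $A$ is connected, each vertex of $U\setminus I_A$ is touched by a node outside $A$, so the new parse tree still touches it. The new tree also touches $V(A')\setminus U$. Its monomial belongs to $\homp{H,n}$ and so has at most $k$ vertices. Therefore
\[
(k-|I_A|)+|V(A')\setminus U|\leq k,\qquad\text{that is,}\qquad |V(A')\setminus U|\leq|I_A|.
\]
The two cores carry the same labels, so every vertex of $U'\setminus U$ is touched by some $A'$. Hence
\[
k-|U\cap U'|=|U'\setminus U|\leq\sum_A|V(A')\setminus U|\leq\sum_A|I_A|\leq k-|B_t|.\qedhere
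\]
\end{proof}

\begin{theorem}[Theorems \ref{thm:ckt}, \ref{thm:abp} and \ref{thm:formula} restated]\label{thm:all}
In each of the three models, the monotone complexity of $\homp{H,n}$ is $\Theta(n^w)$. For every $n\geq k$, a monotone computation of it has at least $\binom{n}{w}/\binom{k}{w}^2$ gates.
\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, consider each $k$-element set $U\subseteq[n]$. Choose a copy of $H$ on $U$, a parse tree for that copy and, by Lemma~\ref{lem:bag}, a node whose bag has at least $w$ vertices. Charge $U$ to the gate of that node.

If $U$ is charged to a gate, then by Lemma~\ref{lem:overlap} every set charged to that gate contains $w$ elements of $U$. There are at most $\binom{k}{w}\binom{n-w}{k-w}$ such sets. So the number of gates is at least
\[
\frac{\binom{n}{k}}{\binom{k}{w}\binom{n-w}{k-w}}=\frac{\binom{n}{w}}{\binom{k}{w}^2}=\Omega(n^w).\qedhere
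\]
\end{proof}

We close with the consequences listed in the introduction.

\begin{remark}
The lower bound used two properties of the polynomial: no monomial has more than $k$ vertices, and every $k$-element set carries a copy of $H$ that is a monomial. It therefore holds for the sum of all copies of $H$ in $K_n$, with arbitrary positive coefficients. For $H=K_k$ we have $w=k$, and the bound is $\binom{n}{k}$.
\end{remark}

\begin{remark}
The bound in Theorem~\ref{thm:all} is at least $(n/k^2)^w$, which is $k^w$ for $n=k^3$. If $H$ is a tree, the construction in Lemma~\ref{lem:upper} gives a circuit of size $O(kn^2)$. If $H$ is a path, it gives an ABP of that size. The complete binary tree on $k$ vertices has pathwidth $\Omega(\log k)$ \cite{Bod98}, and the path on $k$ vertices has treedepth $\lceil\log_2(k+1)\rceil$ \cite{NO12}. So these patterns need monotone ABPs and monotone formulas, respectively, of size $k^{\Omega(\log k)}$. This separates the three models superpolynomially, as first shown in \cite{HY16,Sni80}.
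\end{remark}

\end{document}
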